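\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\h}{\hbar}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pscal}[2]{\langle #1,#2\rangle}

\title{Spectral asymptotics\\ in a convex potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\noindent\textbf{MS Classification :} 35P15, 35P20, 81Q15, 81Q20, 52A20, 14P10.
\end{footnotesize}

\begin{abstract}
We describe the bottom of the spectrum of a Schr\"odinger operator in a convex
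well, in any dimension and with no assumption on the Hessian. When the well is
smooth and of finite type, we obtain a normal form whose leading term is a
convex polynomial oscillator in the slowest variables. It follows that every
low-lying eigenvalue has a complete expansion in powers of $\h^{1/q}$. For an
arbitrary convex potential on an arbitrary convex domain of $\RM^n$, we
construct $n$ length scales which give the spectral gap and the position and
shape of the ground state, up to constants depending only on $n$. This extends
the planar estimates of Jerison, Grieser--Jerison and Beck to all dimensions.
\end{abstract}

\section{Introduction}

Near a non-degenerate minimum of the potential, the Schr\"odinger operator
$P=-\h^2\Delta+V$ is a perturbation of a harmonic oscillator. Simon~\cite{Si}
and Helffer--Sj\"ostrand~\cite{HS} deduced that each low-lying eigenvalue has
an expansion in powers of $\h^{1/2}$. The structure of these expansions is
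explained by the quantum Birkhoff normal form, as developed by
Sj\"ostrand~\cite{Sj} and, for arbitrary resonances, by Charles and V\~u
Ng\d{o}c~\cite{CV}. If the Hessian of $V$ has a kernel, the linearised flow has
a nilpotent part and this theory no longer applies. The quantum normal form
with a nilpotent part is proposed as a problem in~\cite[section~2]{CV}.

Several degenerate cases are understood. Martinez and Rouleux~\cite{MR} treated
wells with a homogeneous leading term. Wells along a submanifold, with a
non-degenerate effective minimum, were studied by
Helffer--Sj\"ostrand~\cite{HS5} and Morame--Truc~\cite{MT}. Bony and
Popoff~\cite{BP} considered flat wells, mostly in dimension one, and observed
that the usual strategy does not seem to extend to potentials without a
homogeneous leading term. The estimates of Fefferman and Phong~\cite{Fe} give
the size of the first eigenvalue for any non-negative polynomial potential.
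They do not give the distance between eigenvalues, which may be much smaller.

The difficulty is that a degenerate well has several time scales. The
zero-point energy of the fastest variables acts as a potential for the other
ones. This new potential has its own minimum, which moves with $\h$ and may be
degenerate again. In particular the spacing of the eigenvalues is not
determined by the Newton polyhedron of $V$ (section~\ref{sec:example}).

\medskip

The purpose of this article is to carry out this process completely when the
well is convex. Assume that $V\in C^\infty(\RM^n)$ vanishes at the origin, is
positive elsewhere, and that $\liminf_{|x|\to\infty}V>0$. We say that $V$ is a
\emph{convex well of finite type} if, near the origin, $V$ is convex and
$V(x)\geq c|x|^\kappa$ for some $c,\kappa>0$. This includes all non-degenerate
wells, and all wells which are convex and analytic near the origin. A function
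is called \emph{confining} if its sublevel sets are bounded.

\medskip
\noindent\textbf{Theorem }[theorem~\ref{theo:well}] \emph{Let $V$ be a convex
well of finite type. There exist an integer $q\geq1$, a rational number
$\rho\in[1,2)$, a polynomial $m$ in one variable and a convex confining
polynomial $p$ in at most $n$ variables such that, for each $j\geq1$, the
$j$-th eigenvalue of $P$ has an asymptotic expansion}
\[
\lambda_j(\h)\sim m(\h^{1/q})+\h^{\rho}\Bigl(\mu_j+\sum_{k\geq1}c_{j,k}\,\h^{k/q}\Bigr).
\]
\emph{Here $\mu_1<\mu_2\leq\cdots$ are the eigenvalues of $-\Delta+p$.}
\medskip

The series in brackets are the formal eigenvalues of a single operator
$-\Delta+p+\sum\h^{k/q}Q_k$, where the $Q_k$ are differential operators with
polynomial coefficients. This is the normal form of $P$.

The hierarchy of scales behind this theorem exists without any smoothness and
without any small parameter. Let $W$ be a convex confining function on an open
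convex set $\Omega\subset\RM^n$, and consider $-\Delta+W$ with Dirichlet
conditions. In section~\ref{sec:scales} we use the ground state energies of
slices of dimension $0,1,\dots,n-1$ to define orthonormal coordinates $x_i$, a
point $a$, and lengths $L_1,\dots,L_n$.

\medskip
\noindent\textbf{Theorem }[theorem~\ref{theo:scales}] \emph{There are constants
$c,C>0$, depending only on $n$, such that}
\[
cL_n^{-2}\leq\lambda_2-\lambda_1\leq CL_n^{-2}.
\]
\emph{The ground state $\phi$, normalised by $\max\phi=1$, satisfies
$\phi\leq C\exp(-c\sum|x_i-a_i|/L_i)$, and $\phi\geq1/2$ on a box with sides
$cL_1,\dots,cL_n$.}
\medskip

For convex plane domains the scale $L_2$ was introduced by Jerison~\cite{Je}
and related to the ground state by Grieser and Jerison~\cite{GJ}.
Beck~\cite{Be1} treated a class of convex potentials in the plane, and asked
in~\cite{Be2} for length scales controlling the ground state in higher
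dimensions. Our definition iterates theirs. The new point is an upper bound on
the energy which survives the iteration (proposition~\ref{prop:upper}).

\medskip

The formal part of the proof is a version of the Born--Oppenheimer and Grushin
reductions (see~\cite{CDS,HS5,MT}), arranged so that it can be repeated.
Convexity passes from one step to the next by the theorems of Pr\'ekopa and
Brascamp--Lieb~\cite{BL}. The effective potentials are transcendental, but once
they are localised they are as close as we wish to semialgebraic functions.
This is why the exponents are rational and no logarithm appears.

The problem raised in~\cite{CV} is solved here only for convex wells and the
Euclidean Laplacian. Non-convex degenerate wells and general
pseudo-differential operators are not treated. Moreover our expansions are for
fixed $j$, whereas the estimates of~\cite{CV} are uniform in the energy.

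\paragraph{Structure of the article. ---}
Section~\ref{sec:formal} is algebraic. It shows how to eliminate one group of
fast variables and constructs the normal form (theorem~\ref{theo:formal}).
Section~\ref{sec:scales} contains the estimates valid for all convex
potentials. In section~\ref{sec:semi} we choose the successive coordinates and
prove that the formal series describe the spectrum (theorem~\ref{theo:NF}). We
conclude with the applications and an example.

\section{The formal normal form}
\label{sec:formal}

All functions are real, and $\Sc$ denotes the Schwartz space. We first collect
the properties of the operators that replace the harmonic oscillator.

\begin{lemm}
\label{lemm:model}
Let $p(x',y')$ be a convex confining polynomial, and let
$K_0(y')=-\Delta_{x'}+p(x',y')$.
\begin{enumerate}
\item $K_0(y')$ is essentially self-adjoint on $\Sc$ and has compact resolvent.
Its eigenfunctions lie in $\Sc$. For each eigenvalue $\mu$, the operator
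$K_0(y')-\mu$ is an automorphism of $\Sc\cap\ker(K_0(y')-\mu)^\perp$.
\item The lowest eigenvalue $\nu(y')$ is real analytic. The positive normalised
ground state $\chi_{y'}$ is continuous in $L^2$ and locally bounded in $\Sc$.
\end{enumerate}
\end{lemm}

\begin{proof}
By convexity $p\geq c|(x',y')|-C$, which gives the first assertion. Suppose
$(K_0-\mu)u=f$ with $u\in L^2$ and $f\in\Sc$. Testing against $w^2u$, where $w$
is a bounded approximation of $\langle x'\rangle^N$, we get
\[
\norm{\langle x'\rangle^Nu}\leq C_N(\norm{u}+\norm{\langle x'\rangle^Nf}).
\]
The equation $\Delta u=(p-\mu)u-f$ then bounds all Schwartz seminorms of $u$,
locally uniformly in $(y',\mu)$.

It remains to prove analyticity. We may assume $\min p=p(0)=0$. For a point
$z$, the polynomial $s\mapsto p(sz)$ lies between $0$ and $p(z)$ on $[0,1]$.
Its degree is bounded, so $p(2z)\leq Cp(z)$. Hence, for $|v|\leq1$,
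\[
0\leq p(z+v)\leq\tfrac12\bigl(p(2z)+p(2v)\bigr)\leq C(1+p(z)),
\]
and therefore $|\partial^\alpha p|\leq C(1+p)$ for all $\alpha$. Thus $K_0(y')$
is locally a holomorphic family of type~(B) in the sense of~\cite{Ka}. Its
lowest eigenvalue is simple, hence analytic, and so is the ground state.
\end{proof}

Let $x\in\RM^d$, and let $y$ be a finite set of parameters. A \emph{formal
function} is a power series in $t$ whose coefficients are polynomials in $y$
with values in $\Sc(\RM^d)$. A \emph{formal operator} is defined in the same
way, with values in the continuous operators on $\Sc(\RM^d)$. Neither contains
negative powers of $t$.

Let $\ell_1\leq\dots\leq\ell_d$ be integer powers of $t$, the order being that
of their values for small $t>0$. For a Laurent series $W\in\RM[x,y]((t))$ we
consider
\begin{equation}
H(y)=-\sum_{i=1}^d\ell_i^{-2}\partial_{x_i}^2+W(x,y).
\label{equ:H}
\end{equation}

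\begin{defi}
\label{defi:ground}
A \emph{formal ground state} of $H$ consists of a formal function $\varphi$, a
series $\hat e\in\RM[y]((t))$ and a formal operator $G$ such that
\[
H\varphi=\hat e\varphi,\qquad\pscal{\varphi}{\varphi}=1,\qquad
\ell_d^2(H-\hat e)G=1-\Pi,
\]
where $\Pi=\pscal{\cdot}{\varphi}\varphi$. We also require that the constant
term $\varphi_0$ of $\varphi$ be positive and independent of $y$. For $d=0$ we
take $\varphi=1$, $\hat e=W$ and $G=0$.
\end{defi}

Suppose a formal ground state is given. We want to turn some of the parameters
into variables. Write $y=(x',y')$, and let $\ell$ be a power of $t$ such that
$\ell_d/\ell$ is a positive power of $t$ (no condition if $d=0$). Assume that
\begin{equation}
\hat e=m+\ell^{-2}U,\qquad m\in\RM((t)),\quad U\in\RM[y][[t]],
\label{equ:U}
\end{equation}
and let $p$ be the constant term of $U$. We put
\[
H'(y')=H(x',y')-\ell^{-2}\Delta_{x'},\qquad\Hc=\ell^2(H'-m),\qquad
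K=-\Delta_{x'}+U.
\]
The operator $\Hc=\ell^2(H-\hat e)+K$ contains negative powers of $t$. They
disappear when we compose with $T=\Pi+(\ell_d/\ell)^2G$ (for $d=0$, $T=1$).
Indeed definition~\ref{defi:ground} gives, for a scalar $\zeta$,
\begin{equation}
(\Hc-\zeta)T=1-\Pi+(K-\zeta)T=:A(\zeta).
\label{equ:A}
\end{equation}
Both $T$ and $A(\zeta)$ are formal operators in the variables $(x,x')$, with
parameters $y'$. If $\Pi_0$ is the projector onto $\varphi_0$ in the variable
$x$, their constant terms are $\Pi_0$ and
\[
A_0(\zeta)=1-\Pi_0+(K_0(y')-\zeta)\Pi_0,\qquad K_0(y')=-\Delta_{x'}+p .
\]

\begin{prop}
\label{prop:formal}
Assume that $p$ does not depend on $y'$ and is a convex confining polynomial of
$x'$. Then $H'$ has a formal ground state $(\varphi',\hat e',G')$ with
$\varphi'_0=\varphi_0\otimes\chi$, where $\chi$ is the ground state of $K_0$.
\end{prop}

\begin{proof}
Let $\nu$ be the lowest eigenvalue of $K_0$, and $v_0=\varphi_0\otimes\chi$. By
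lemma~\ref{lemm:model}, the map
\[
B_0(v,c)=\bigl(A_0(\nu)v+cv_0,\ \pscal{v}{v_0}\bigr)
\]
is an automorphism of $\Sc\oplus\RM$. We solve $A(\zeta)v=0$ with
$v=v_0+\sum_{k\geq1}t^kv_k$ and $\zeta=\nu+\sum_{k\geq1}t^k\zeta_k$. At order
$k$ the equation prescribes $A_0(\nu)v_k-\zeta_kv_0$ in terms of the previous
coefficients, and $B_0^{-1}$ gives a solution which is polynomial in $y'$.
Since $Tv=v_0+\Oc(t)$, we may take $\varphi'=Tv/\norm{Tv}$ and
$\hat e'=m+\ell^{-2}\zeta$.

The series $B(v,c)=(A(\zeta)v+c\varphi',\pscal{v}{v_0})$ has constant term
$B_0$, so it is invertible. Put $G'f=Tv$, where $(v,c)=B^{-1}(f,0)$. Then
$(\Hc-\zeta)G'f=f-c\varphi'$. The scalar product with $\varphi'$ shows that
$c=\pscal{f}{\varphi'}$, as required.
\end{proof}

When no parameter is left, we obtain the normal form. Let $\Dc$ be the algebra
of differential operators in $x'$ with polynomial coefficients. An element of
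$\Sc(\RM^d)\otimes\Dc$ maps functions of $x'$ to functions of $(x,x')$.

\begin{theo}
\label{theo:formal}
Assume that $y=x'$ and that $p$ is convex and confining. There exist
$J\in(\Sc(\RM^d)\otimes\Dc)[[t]]$ and a symmetric $Q\in\Dc[[t]]$ such that
\[
\Hc J=JQ,\qquad J^*J=1,\qquad J=\varphi_0\otimes1+\Oc(t),\qquad Q=K_0+\Oc(t).
\]
If $\mu$ is an eigenvalue of $K_0$ of multiplicity $N$, then $Q$ has $N$
orthonormal eigenvectors in $\Sc[[t]]$ with eigenvalues in $\mu+t\,\RM[[t]]$.
\end{theo}

\begin{proof}
We look for $J=TZ$, where $Z=\varphi_0\otimes1+\sum_{k\geq1}t^kZ_k$ and
$\Pi_0Z_k=0$. By~\eqref{equ:A} the equation is
\[
(1-\Pi)Z+KTZ-TZQ=0 .
\]
It holds at order zero with $Q_0=K_0$. At order $k$ it reads
$Z_k-\varphi_0\otimes Q_k=R_k$, where $R_k\in\Sc(\RM^d)\otimes\Dc$ is known.
This determines $Z_k$ and $Q_k$. Now $\Gamma=J^*J$ lies in $1+t\Dc[[t]]$. We
replace $J$ by $J\Gamma^{-1/2}$ and $Q$ by $\Gamma^{1/2}Q\Gamma^{-1/2}$. Then
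$Q=J^*\Hc J$ is symmetric.

The same recursion, using the inverse of $K_0-\mu$ on the orthogonal complement
of its kernel, intertwines $Q$ with a symmetric $N\times N$ matrix
$\mu+\Oc(t)$. A symmetric matrix over $\RM[[t]]$ is diagonal in an orthonormal
basis. Indeed, unless it is scalar, we can subtract a scalar and divide by a
power of $t$ to make its constant term non-scalar. It then splits according to
the eigenspaces of this term, and we conclude by induction on $N$.
\end{proof}

\section{The length scales of a convex well}
\label{sec:scales}

In this section $\Omega\subset\RM^n$ is open and convex, $W:\Omega\to\RM$ is
convex and confining, and all operators have Dirichlet conditions. The case of
a bounded domain with $W=0$ is included. The constants $c,C$ depend only on
$n$, unless otherwise stated.

\subsection{Slices and sections}

Let $\RM^n=X\oplus Y$ be an orthogonal splitting. For $y\in Y$, let
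$H(y)=-\Delta_X+W(\cdot,y)$ on the corresponding slice of $\Omega$. Let $e(y)$
be its lowest eigenvalue, with $e(y)=+\infty$ if the slice is empty. The next
lemma is essentially due to Brascamp and Lieb~\cite{BL}.

\begin{lemm}
\label{lemm:BL}
If $g$ is a Gaussian function on $X$ and $s>0$, then
$\psi_s(x,y)=(e^{-sH(y)}g)(x)$ is log-concave in $(x,y)$. The function $e$ is
convex and confining.
\end{lemm}

\begin{proof}
Set $W=+\infty$ outside $\Omega$. By the Feynman--Kac formula, $\psi_s$ is the
pointwise limit of its Trotter approximations. Each of them is a marginal of a
log-concave function, hence log-concave by Pr\'ekopa's theorem. For the same
reason $\int\psi_sg\,dx$ is log-concave in $y$, and
$e(y)=-\lim_{s\to\infty}s^{-1}\log\int\psi_sg\,dx$. Finally
$e(y)\geq\inf_xW(x,y)$.
\end{proof}

The \emph{sections} of $e$ are the convex sets $S(E)=\{e\leq\inf e+E\}$, $E>0$.
Let $w(E)$ be the minimal width of $S(E)$. The function $w$ is positive,
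non-decreasing and concave. Hence there is a unique $L>0$ such that
\begin{equation}
w(L^{-2})=L .
\label{equ:scale}
\end{equation}
We call $L$ the \emph{scale} of $e$.

We now define an orthonormal basis $u_1,\dots,u_n$ by induction. Given
$u_1,\dots,u_k$, let $X_k$ be their span and $Y_k=X_k^\perp$. Let $H_k(y)$ and
$e_k(y)$ be associated with this splitting, and let $m_k=\inf e_k$. Thus
$e_0=W$ and $m_0\leq\dots\leq m_n=\lambda_1$. For $k<n$, let $L_{k+1}$ be the
scale of $e_k$. Choose a unit vector $u_{k+1}\in Y_k$ realising the minimal
width of the section $S(L_{k+1}^{-2})$ of $e_k$, and let $a_{k+1}$ be the
midpoint of the range of $\pscal{\cdot}{u_{k+1}}$ on this section. We put
\[
x_i=\pscal{x}{u_i},\qquad z_i=(x_i-a_i)/L_i .
\]

\begin{theo}
\label{theo:scales}
With this notation:
\begin{enumerate}
\item $L_k\leq CL_{k+1}$ for $1\leq k<n$, and
$0\leq\lambda_1-m_k\leq CL_{k+1}^{-2}$ for $0\leq k<n$;
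\item $cL_n^{-2}\leq\lambda_2-\lambda_1\leq CL_n^{-2}$;
\item the ground state $\phi$, normalised by $\max\phi=1$, satisfies
$\phi\leq Ce^{-c|z|}$, and $\phi\geq1/2$ on a ball of radius $c$ in the
coordinates $z$.
\end{enumerate}
\end{theo}

We need two preliminary facts. Norms are taken for the measure $dz$.

\begin{lemm}
\label{lemm:compact}
Let $\mathcal K$ be the set of $u\in H^1(\RM^k)$ such that $\norm{u}=1$ and
$\norm{\nabla u}^2+\int|z|u^2\leq R$. Then $\mathcal K$ is compact in $L^2$,
and the following holds with constants depending on $k$ and $R$.
\begin{enumerate}
\item If $\mathcal G\subset L^2$ is a compact set of positive functions, then
$\pscal{u}{g}\geq c_{\mathcal G}>0$ for all $g\in\mathcal G$ and all
non-negative $u\in\mathcal K$.
\item If $u\in\mathcal K$ is log-concave, then $u\leq Ce^{-c|z|}$, and
$u(z')\geq c$ at some point with $|z'|\leq C$.
\end{enumerate}
\end{lemm}

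\begin{proof}
Compactness is Rellich's criterion, and implies the first point. For the
second, $u^2$ is a log-concave probability density with bounded first moment.
Its covariance is bounded above by Borell's lemma, and below by Heisenberg's
inequality. So it is isotropic up to a bounded affine map with bounded inverse,
and isotropic log-concave densities on $\RM^k$ are bounded by $C_ke^{-c_k|z|}$
(see~\cite{BGVV}). The point $z'$ exists because half of the mass lies in
$\{|z|\leq2R\}$.
\end{proof}

\begin{lemm}
For $i\leq k$ and $y\in Y_k$, in the sense of quadratic forms,
\begin{equation}
-\partial_{z_i}^2+|z_i|\leq L_i^2\bigl(H_k(y)-m_{i-1}\bigr)+2 .
\label{equ:lower}
\end{equation}
\end{lemm}

\begin{proof}
The convex function $f=L_i^2(e_{i-1}-m_{i-1})$ has infimum $0$, and $f>1$ where
$|z_i|>1/2$. Convexity along segments issued from almost minimising points
gives $f\geq|z_i|-2$. On the other hand, integrating first over $X_{i-1}$, we
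have $H_k(y)\geq-\partial_{x_i}^2+e_{i-1}$.
\end{proof}

\subsection{An upper bound for the energy}

The natural trial function is the ground state of the slice multiplied by a
cut-off. Its derivative across the slices is hard to estimate. We use instead
the solution of the heat equation in the slices, because it is log-concave in
all the variables together.

\begin{prop}
\label{prop:upper}
For $0\leq k<l\leq n$, one has $e_l\leq m_k+CL_{k+1}^{-2}$ on a ball of radius
$cL_{k+1}$ of $Y_l$.
\end{prop}

\begin{proof}
Note first that the statement for a given $k$ implies
\begin{equation}
\lambda_1-m_k\leq CL_{k+1}^{-2}\qquad\text{and, if }k+2\leq n,\qquad
L_{k+1}\leq CL_{k+2}.
\label{equ:conseq}
\end{equation}
The first inequality is the case $l=n$. The case $l=k+1$ shows that the width
function of $e_{k+1}$ satisfies $w(CL_{k+1}^{-2})\geq cL_{k+1}$. This gives the
second one, by~\eqref{equ:scale} and monotonicity.

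We argue by induction on $k$, and write $L=L_{k+1}$. By John's theorem the
section $S(L^{-2})$ of $e_k$ contains in its interior a closed ball $D$ of
radius $3r$, with $cL\leq r\leq L$. For $k=0$, a cut-off function at scale $r$
in a slice of $D$ is a suitable trial function. Let now $k\geq1$.

\paragraph{1. ---}
The induction hypothesis, \eqref{equ:conseq} and~\eqref{equ:lower} give, for
$i\leq k$,
\begin{equation}
-\partial_{z_i}^2+|z_i|\leq L_i^2(H_k(y)-m_k)+C,\qquad L_i\leq CL .
\label{equ:lower2}
\end{equation}
For $y\in D$, the normalised ground state of $H_k(y)$ thus lies in a fixed set
$\mathcal K$. Its scalar product with $g=e^{-|z|^2}$, $z=(z_1,\dots,z_k)$, is
at least $c$. Put
\[
\psi(\cdot,y)=e^{-L^2(H_k(y)-m_k)}g .
\]
By the spectral theorem, for $y\in D$,
\begin{equation}
c\leq\norm{\psi(\cdot,y)}\leq C,\qquad
\norm{(H_k(y)-m_k)\psi(\cdot,y)}\leq CL^{-2}.
\label{equ:heat}
\end{equation}
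By~\eqref{equ:lower2} and lemmas~\ref{lemm:BL} and~\ref{lemm:compact}, we have
$\psi\leq Ce^{-c|z|}$, and each slice over $D$ contains a point with
$|z|\leq C$ where $\psi\geq c$. Next we apply~\eqref{equ:lower2} to $\psi$ and
to $z_i\psi$. The localisation formula, justified by truncating $z_i$, gives
\[
L_i^2\pscal{(H_k-m_k)z_i\psi}{z_i\psi}
=L_i^2\pscal{(H_k-m_k)\psi}{z_i^2\psi}+\norm{\psi}^2\leq C .
\]
Therefore
\begin{equation}
\norm{(1+|z_i|)\,\partial_{z_i}\psi(\cdot,y)}\leq C,\qquad i\leq k,\quad y\in D.
\label{equ:weighted}
\end{equation}

\paragraph{2. ---}
Write $y=(y_1,y_2)\in(X_l\cap Y_k)\oplus Y_l$, with the origin at the centre of
$D$, and fix $|y_2|\leq r$. The function $F=-\log\psi$ is convex in $(z,y_1)$.
Consider a point where it is differentiable, with $|y_1|\leq r$. For a unit
vector $v\in X_l\cap Y_k$, choose $|z'|\leq C$ such that $F(z',y_1+rv)\leq C$.
Since $F\geq-C$, convexity yields
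\[
\nabla_zF\cdot(z'-z)+r\,\nabla_{y_1}F\cdot v\leq F(z',y_1+rv)-F(z,y_1)\leq C .
\]
We take $v$ in the direction of $\nabla_{y_1}F$ and multiply by $\psi$:
\[
r|\nabla_{y_1}\psi|\leq C\psi+C\sum_{i\leq k}(1+|z_i|)\,|\partial_{z_i}\psi| .
\]
By~\eqref{equ:weighted}, $\norm{\nabla_{y_1}\psi(\cdot,y)}\leq C/L$ for almost
every $|y_1|\leq r$.

\paragraph{3. ---}
Let $u=(1-|y_1|/r)_+\,\psi$. It is locally Lipschitz in the slice of $\Omega$
over $y_2$, has finite energy, and tends to $0$ at infinity. It also tends to
$0$ at $\partial\Omega$. Indeed a supporting hyperplane at a point over $D$
cannot contain the direction $X_k$, and $\psi$ is at most a constant times the
survival probability of Brownian motion in the corresponding half-space of
$X_k$. Hence $(u-\epsilon)_+$ has compact support for $\epsilon>0$, and $u$
belongs to the form domain of $H_l(y_2)$. By~\eqref{equ:heat} and step~2, its
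Rayleigh quotient is at most $m_k+CL^{-2}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo:scales}]
The first point is~\eqref{equ:conseq}. With~\eqref{equ:lower} for $k=n$, it
shows that $\phi/\norm{\phi}$ lies in a fixed set $\mathcal K$. The ground
state is log-concave~\cite{BL}, so lemma~\ref{lemm:compact} gives
$\phi\leq Ce^{-c|z|}$ and $c\leq\norm{\phi}\leq C$. By log-concavity,
$\{\phi\geq2^{-j}\}$ is contained in a $j$-fold dilate of $\{\phi\geq1/2\}$.
The latter convex set therefore has volume at least $c$. Its diameter is at
most $C$, so it contains a ball of radius $c$.

Let $\sigma$ be the probability measure proportional to $\phi^2dx$. Then
\[
\lambda_2-\lambda_1=\inf_f\ \frac{\int|\nabla_xf|^2d\sigma}{\operatorname{Var}_\sigma f}.
\]
The choice $f=x_n$ and Heisenberg's inequality give the upper bound. For any
log-concave probability measure, this infimum is at least
$c/\int|x-a|^2d\sigma$, by the inequality of Kannan, Lov\'asz and
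Simonovits~\cite{KLS,Bo}. Here the integral is at most
$C\sum L_i^2\leq CL_n^2$.
\end{proof}

\section{The semiclassical normal form}
\label{sec:semi}

We now consider families $-\Delta+W_t$ on $\RM^n$, for small $t>0$. Constants
may depend on the family. We use the standard properties of semialgebraic
sets~\cite{BCR}: stability under first order definitions, semialgebraic choice,
and the fact that a semialgebraic function of $t$ is a convergent Laurent
series in some root of $t$. We shall replace $t$ by one of its roots finitely
many times, without changing the notation.

\subsection{Charts}

A \emph{chart} on a Euclidean space is a family of coordinates
$y_i=(\pscal{\cdot}{u_i}-a_i)/s_i$, where the orthonormal basis $(u_i)$ and the
numbers $a_i$ are semialgebraic in $t$, and the \emph{lengths}
$s_1\leq s_2\leq\cdots$ are powers of $t$.

\begin{defi}
A family of convex confining functions $W_t$ on $\RM^n$ is \emph{admissible} if
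there is a chart $y$ with the following two properties.
\begin{itemize}
\item There is a series $\sum t^kW_k\in\RM[y]((t))$ such that, for all $N$,
\begin{equation}
\Bigl|W_t-\sum_{k<N}t^kW_k\Bigr|\leq C_Nt^N\langle y\rangle^{M_N}.
\label{equ:taylor}
\end{equation}
\item If $L$ is the scale of $W_t$, the section $S(8L^{-2})$ lies in
$\{|y|\leq1\}$.
\end{itemize}
\end{defi}

We say that a new chart \emph{refines} an old one if the old coordinates are
affine functions of the new ones with bounded coefficients. The
expansion~\eqref{equ:taylor} persists in a refinement. So does a formal ground
state, when the chart of its parameters is refined.

\begin{lemm}
\label{lemm:section}
Let $f_t$ be convex confining functions on a Euclidean space, of scale $L$.
Assume that, in a chart $\hat y$, $f_t$ has a locally uniform asymptotic
expansion in $\RM[\hat y]((t))$, and that $S(8L^{-2})\subset B=\{|\hat y|\leq1\}$.
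Then there are a refinement $y$, with $cL\leq s_1\leq CL$, and a semialgebraic
function $m(t)$ such that, locally uniformly,
\[
f_t\sim m+s_1^{-2}U,\qquad U\in\RM[y][[t]],
\]
and the constant term of $U$ is convex and confining.
\end{lemm}

\begin{proof}
Let $b\geq L$ be the Euclidean diameter of $B$. Truncate the expansion to get a
semialgebraic $F_t$ with $|f_t-F_t|\leq b^{-2}/4$ on $B$. Let $m=\min_BF_t$,
and let $\Sigma(E)$ be the convex hull of $B\cap\{F_t\leq m+E\}$. For
$E\geq b^{-2}$ we have
\[
S(E/2)\cap B\subset\Sigma(E)\subset S(2E).
\]
Let $\tilde L$ be the supremum of the $l\leq b$ such that $\Sigma(l^{-2})$ has
minimal width at least $l$. It is a semialgebraic function of $t$. By the
inclusions above, $l=L/2$ satisfies the condition and no $l>2L$ does. Hence
\[
S(L^{-2}/8)\subset\Sigma(\tilde L^{-2})\subset S(8L^{-2}).
\]
The John ellipsoid of $\Sigma(\tilde L^{-2})$ depends semialgebraically on $t$.
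We define $y$ by its centre, its principal axes, and the leading powers of $t$
in its semi-axes. This is a refinement because the ellipsoid lies in $B$. By
concavity of $w$, the length $s_1$ is comparable to $L$.

The function $s_1^2(f_t-m)$ is bounded on $\{|y|\leq c\}$. Its expansion has
polynomial coefficients, so it contains no negative power of $t$. The constant
term $p$ is a locally uniform limit of convex functions. Since
$s_1^2(f_t-\min f_t)\geq c$ for $|y|\geq C$, the polynomial $p$ is confining.
\end{proof}

\subsection{Elimination of the fast variables}

Let $W_t$ be admissible. Consider a chart $(x,y)\in\RM^d\times\RM^{n-d}$, $d<n$,
refining the initial one. Denote its lengths by
$\ell_1,\dots,\ell_d,s_1,\dots,s_{n-d}$, and put $\ell=s_1$. The operator on the
slices has the form~\eqref{equ:H}. Let $e_t(y)$ be its lowest eigenvalue.

\begin{defi}
This chart is a \emph{reduction of rank $d$} if $\ell_d/\ell\to0$ (when
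$d\geq1$) and:
\begin{enumerate}
\item[(a)] $H$ has a formal ground state $(\varphi,\hat e,G)$, and
$e_t\sim\hat e$ locally uniformly in $y$;
\item[(b)] $\hat e=m+\ell^{-2}U$ as in~\eqref{equ:U}, where $m$ is
semialgebraic and the constant term $p$ of $U$ is convex and confining;
\item[(c)] $-\partial_{x_i}^2+c|x_i|\leq\ell_i^2(H(y)-m)+C$ for $i\leq d$ and
all $y$.
\end{enumerate}
\end{defi}

Lemma~\ref{lemm:section}, applied to $W_t$, gives a reduction of rank $0$.
Given a reduction, we write $y=(x',y')$, where $x'$ consists of the coordinates
of length exactly $\ell$. We use the notation of section~\ref{sec:formal}.
By~\eqref{equ:taylor}, each formal identity of that section, applied to
Schwartz functions and truncated at a high enough order, holds in $L^2$ up to
any given power of $t$, locally uniformly in $y'$.

The convex functions $\ell^2(e_t-m)$ converge locally uniformly to $p$. They
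are therefore bounded below by $c|y|-C$ on the whole space. Since
$H'\geq-\ell^{-2}\Delta_{x'}+e_t$, the inequalities (c) hold for $H'(y')$ and
all the variables $(x,x')$. As $\ell_i\leq\ell$, we obtain the following
statement.

\begin{lemm}
\label{lemm:apriori}
For each $\Lambda$, the normalised eigenfunctions of $\Hc=\ell^2(H'(y')-m)$
with eigenvalue at most $\Lambda$ lie in a fixed set $\mathcal K$, for all $y'$
and small $t$. These eigenvalues are bounded below.
\end{lemm}

\begin{prop}
\label{prop:step}
If the group $y'$ is not empty, there is a reduction whose first group of
variables is $(x,x')$.
\end{prop}

\begin{proof}
Let $e'_t(y')$ be the lowest eigenvalue of $H'(y')$, and $\Phi$ its positive
normalised ground state. The function $e'_t$ is convex and confining by
lemma~\ref{lemm:BL}.

\paragraph{1. ---}
We first compute the leading term of $e'_t$. Let $\nu(y')$ and $\chi_{y'}$ be
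as in lemma~\ref{lemm:model}, and $v=\varphi_0\otimes\chi_{y'}$. Then
$A_0(\nu)v=0$. By~\eqref{equ:A}, a truncation $u$ of $Tv$ satisfies
$u=v+\Oc(t)$ and $(\Hc-\nu)u=\Oc(t)$. In particular
$\ell^2(e'_t-m)\leq\nu+Ct$. Lemmas~\ref{lemm:apriori} and~\ref{lemm:compact}
now give $\pscal{\Phi}{u}\geq c$, because $v$ is positive. Taking the scalar
product of $(\Hc-\nu)u$ with $\Phi$, we get, locally uniformly,
\begin{equation}
\ell^2(e'_t(y')-m)=\nu(y')+\Oc(t).
\label{equ:leading}
\end{equation}

\paragraph{2. ---}
The function $\nu$ is convex, confining and analytic. It has a unique minimum
point $y_0$, since otherwise it would be constant on a line. By
\L ojasiewicz's inequality, $\nu(y')-\nu(y_0)\geq c|y'-y_0|^M$ near $y_0$. With
\eqref{equ:leading} and convexity, this shows that the sections of $e'_t$
satisfy, for small $\epsilon$,
\begin{equation}
S(\epsilon\ell^{-2})\subset\{|y'-y_0|\leq C(\epsilon+t)^{1/M}\}.
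\label{equ:loc}
\end{equation}
Moreover $\ell^2e'_t$ is uniformly Lipschitz near $y_0$, by convexity. Hence
$S(\epsilon\ell^{-2})$ contains a ball of radius $c\min(\epsilon,1)$ in the
coordinates $y'$. The lengths of these coordinates are at least $\ell/t$, so
$w(\epsilon\ell^{-2})\geq c\min(\epsilon,1)\,\ell/t$.

Let $L$ be the scale of $e'_t$. Taking $\epsilon=\ell^2/L^2$ and
using~\eqref{equ:scale}, we find
\[
\ell^2/L^2\leq Ct^{2/3}.
\]
By~\eqref{equ:loc}, there is a rational $\delta>0$ such that $S(8L^{-2})$ lies
in $\{|y'-y_0|\leq t^\delta\}$.

\paragraph{3. ---}
Put $y'=y_0+t^\delta\hat y$ and pass to a root of $t$. The constant term of $U$
becomes $p(x',y_0)$, which does not depend on $\hat y$. By
proposition~\ref{prop:formal}, $H'$ has a formal ground state
$(\varphi',\hat e',G')$. The truncations of $\varphi'$ are quasimodes of
arbitrarily high order, and their scalar products with $\Phi$ are bounded
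below, as in step~1. Hence $e'_t\sim\hat e'$, locally uniformly in $\hat y$.

We can now apply lemma~\ref{lemm:section} to $e'_t$. In the resulting chart,
(a) and (b) hold. The smallest new length is comparable to $L$, and
$\ell/L\to0$. Finally the new function $m$ differs from the old one by
$\Oc(\ell^{-2})$, so the inequalities (c) for $H'$ remain valid.
\end{proof}

\begin{theo}
\label{theo:NF}
Let $W_t$ be admissible. After passing to a root of $t$, there is a reduction
in which $y=x'$. Let $J$ and $Q=-\Delta+p+\Oc(t)$ be given by
theorem~\ref{theo:formal}, and let $\zeta_1<\zeta_2\leq\cdots$ be the
eigenvalues of $Q$ in $\RM[[t]]$, ordered lexicographically. Then, for each
$j$, the $j$-th eigenvalue of $-\Delta+W_t$ satisfies
\[
\lambda_j(t)\sim m(t)+\ell^{-2}\zeta_j(t).
\]
In this chart the ground state converges in $L^2$ to a tensor product of ground
states of convex polynomial oscillators, one for each distinct length.
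\end{theo}

\begin{proof}
The rank increases at each application of proposition~\ref{prop:step}, so the
process stops after fewer than $n$ steps. Let $\mu_j=\zeta_j(0)$ be the
eigenvalues of $K_0=-\Delta+p$, and $\theta_j(t)=\ell^2(\lambda_j-m)$ those of
$\Hc$. Apply $J$ to the formal eigenvectors of $Q$ and truncate. This gives
quasimodes of $\Hc$ for the $\zeta_j$, which are accurate and orthonormal up to
any given power of $t$. By the minimax principle, $\limsup\theta_j\leq\mu_j$.

Conversely, let $u_1,\dots,u_j$ be orthonormal eigenfunctions for
$\theta_1,\dots,\theta_j$. By lemma~\ref{lemm:apriori}, any sequence $t\to0$
has a subsequence along which $u_i\to u_i^0$ in $L^2$ and
$\theta_i\to\theta_i^0$. For $v\in\Sc$, we pair the equation
$(\Hc-\theta_i)u_i=0$ with a truncation of $Tv$. In the limit, \eqref{equ:A}
gives
\[
\pscal{u_i^0}{A_0(\theta_i^0)v}=0\qquad\text{for all }v\in\Sc .
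\]
Hence $u_i^0=\varphi_0\otimes\chi_i$, where $K_0\chi_i=\theta_i^0\chi_i$. The
$\chi_i$ are orthonormal, so $\theta_j^0\geq\mu_j$.

Thus $\theta_j\to\mu_j$ for all $j$. If $\mu$ is an eigenvalue of $K_0$ of
multiplicity $N$, exactly $N$ eigenvalues of $\Hc$ lie in a small fixed
neighbourhood of $\mu$. The $N$ quasimodes then give their expansions. The last
assertion follows from the case $j=1$ and from the form of $\varphi'_0$ in
proposition~\ref{prop:formal}.
\end{proof}

\subsection{The low-lying eigenvalues}

\begin{theo}
\label{theo:well}
Let $V$ be a convex well of finite type on $\RM^n$. There exist $q\geq1$, a
rational $\rho\in[1,2)$, a polynomial $m$ and a convex confining polynomial $p$
such that, for each $j$, the $j$-th eigenvalue of $-\h^2\Delta+V$ satisfies
\[
\lambda_j(\h)\sim m(\h^{1/q})+\h^\rho\Bigl(\mu_j+\sum_{k\geq1}c_{j,k}\h^{k/q}\Bigr),
\]
where the $\mu_j$ are the eigenvalues of $-\Delta+p$. In particular
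$\h^{-\rho}(\lambda_2-\lambda_1)\to\mu_2-\mu_1>0$.
\end{theo}

\begin{proof}
Suppose $V$ is convex on $\{|x|\leq2r\}$. Let $\beta$ be a cut-off supported in
this ball and equal to $1$ for $|x|\leq r$. Let $\gamma$ be a smooth convex
function on $\RM$ which vanishes on $(-\infty,r^2/4]$, has positive derivative
beyond, and is affine at infinity. For large $C$, the function
$\beta V+C\gamma(|x|^2)$ is convex on $\RM^n$ and agrees with $V$ near $0$. By
Agmon's estimates~\cite{HS}, replacing $V$ by this function changes each
$\lambda_j$ by $\Oc(\h^\infty)$. So we may assume that $V$ is convex, with
bounded derivatives of order at least two.

We check that $W=\h^{-2}V$ is admissible. Since $V\leq C|x|^2$, we have
$w(E)\geq c\h\sqrt E$, and therefore $L\geq c\sqrt\h$. Hence
\[
S(8L^{-2})\subset\{V\leq C\h\}\subset\{|x|\leq C\h^{1/\kappa}\}.
\]
We may take $\kappa$ to be an integer. Put $t=\h^{1/(2\kappa)}$ and $y=x/t$.
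Then the section lies in $\{|y|\leq1\}$, and~\eqref{equ:taylor} is Taylor's
formula.

We apply theorem~\ref{theo:NF} and multiply by $\h^2$, so that
$\h^\rho=\h^2\ell^{-2}$. All lengths lie between $c\sqrt\h$ and
$C\h^{1/(2\kappa)}$, which gives $1\leq\rho<2$. The function $\h^2m$ tends to
zero. Its terms of order larger than $\rho$ can be absorbed in the series, and
what remains is a polynomial in $\h^{1/q}$.
\end{proof}

\begin{rema}
For a non-degenerate well there is a single length $\sqrt\h$, and we recover the
expansions of~\cite{Si,HS}. In the degenerate case the polynomial $p$ depends
on the eigenvalues of all the faster oscillators.
\end{rema}

\subsection{Polynomial families and an example}
\label{sec:example}

\begin{coro}
Let $W_t$ be convex confining polynomials on $\RM^n$, of bounded degree, whose
coefficients are semialgebraic functions of $t$. As $t\to0^+$, all eigenvalues
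of $-\Delta+W_t$ have asymptotic Laurent expansions in a common root of $t$.
The first gap is equivalent to $c\,t^\alpha$, with $c>0$ and $\alpha$ rational.
\end{coro}

\begin{proof}
The section $S(8L^{-2})$ depends semialgebraically on $t$, so it lies in
$\{|x|\leq t^{-M}\}$ for some integer $M$. The family is admissible in the
chart $y=t^Mx$.
\end{proof}

This covers strong and weak coupling limits. After a linear change of
variables, it also covers any number of masses which are rational powers of one
parameter.

Let us finally follow the construction for
\[
V(x,y)=x^2(1+ay+y^2)+y^6,\qquad0\leq a<1 .
\]
This well is convex near the origin, and its Newton polygon does not depend on
$a$. The fast variable is $x$, and the ground state energy of the slices is
\[
\h(1+ay+y^2)^{1/2}+y^6 .
\]
If $a=0$, the second length is $\h^{1/4}$, the model potential is
$p(y)=y^2/2+y^6$, and $\rho=3/2$. If $a>0$, the minimum moves to
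$y\simeq-(a\h/12)^{1/5}$, where the second derivative is about $30y^4$. The
second length is $\h^{3/10}$, the model is harmonic, and
\[
\lambda_2-\lambda_1\sim2\sqrt{15}\,(a/12)^{2/5}\,\h^{7/5}.
\]
Thus the monomial $x^2y$, which is negligible with respect to $V$ at the
origin, changes the order of the gap.

\begin{thebibliography}{99}

\bibitem{Be1} T.~Beck. The shape of the level sets of the first eigenfunction
of a class of two dimensional Schr\"odinger operators. arXiv:1411.7353.

\bibitem{Be2} T.~Beck. Localization of the first eigenfunction of a convex
domain. arXiv:1910.04905.

\bibitem{Bo} S.~Bobkov. Isoperimetric and analytic inequalities for log-concave
probability measures. \emph{Ann. Probab.} 27, 1999.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real algebraic
geometry}. Springer, 1998.

\bibitem{BP} J.-F.~Bony and N.~Popoff. Low-lying eigenvalues of semiclassical
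Schr\"odinger operator with degenerate wells. arXiv:1802.02882.

\bibitem{BL} H.~Brascamp and E.~Lieb. On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions,
and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22,
1976.

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou.
\emph{Geometry of isotropic convex bodies}. Amer. Math. Soc., 2014.

\bibitem{CV} L.~Charles and S.~V\~u Ng\d{o}c. Spectral asymptotics via the
semiclassical Birkhoff normal form. \emph{Duke Math. J.} 143, 2008.
arXiv:math/0605096.

\bibitem{CDS} J.-M.~Combes, P.~Duclos and R.~Seiler. The Born--Oppenheimer
approximation. In \emph{Rigorous atomic and molecular physics}. Plenum, 1981.

\bibitem{Fe} C.~Fefferman. The uncertainty principle. \emph{Bull. Amer. Math.
Soc.} 9, 1983.

\bibitem{GJ} D.~Grieser and D.~Jerison. The size of the first eigenfunction of
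a convex planar domain. \emph{J. Amer. Math. Soc.} 11, 1998.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. Multiple wells in the
semi-classical limit~I. \emph{Comm. Partial Differential Equations} 9, 1984.

\bibitem{HS5} B.~Helffer and J.~Sj\"ostrand. Puits multiples en m\'ecanique
semi-classique~V: \'etude des minipuits. In \emph{Current topics in partial
differential equations}. Kinokuniya, 1986.

\bibitem{Je} D.~Jerison. The diameter of the first nodal line of a convex
domain. \emph{Ann. of Math.} 141, 1995.

\bibitem{KLS} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Isoperimetric problems
for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13,
1995.

\bibitem{Ka} T.~Kato. \emph{Perturbation theory for linear operators}.
Springer, 1976.

\bibitem{MR} A.~Martinez and M.~Rouleux. Effet tunnel entre puits
d\'eg\'en\'er\'es. \emph{Comm. Partial Differential Equations} 13, 1988.

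\bibitem{MT} A.~Morame and F.~Truc. Accuracy on eigenvalues for a Schr\"odinger
operator with a degenerate potential in the semi-classical limit.
arXiv:math-ph/0606032.

\bibitem{Si} B.~Simon. Semiclassical analysis of low lying eigenvalues~I.
\emph{Ann. Inst. H. Poincar\'e Sect.~A} 38, 1983.

\bibitem{Sj} J.~Sj\"ostrand. Semi-excited states in nondegenerate potential
wells. \emph{Asymptotic Anal.} 6, 1992.

\end{thebibliography}
\end{document}
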